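# The Basin of Attraction of Modulated Fronts for the Swift-Hohenberg Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the initial data which converge to a front of $\partial_tu=-(1+\partial_x^2)^2u+\varepsilon^2u-u^3$ moving faster than the linear spreading speed. The result holds for every $\varepsilon>0$ and for perturbations of any size. They need only decay faster than an explicit exponential, whose rate is, for the classical modulated fronts, one third of the rate required so far. In this class the solution converges to the front if and only if the solution of a constant coefficient linear equation tends to zero along the path of the front. The factor one third is optimal. For small perturbations with exponential linear decay we also obtain the diffusive asymptotics in the wake.

**Contents**

1: Statement of the problem

*Part I. The linear problem*

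2: The dispersion relation

3: Decay along the path of the front

*Part II. The Swift-Hohenberg equation*

4: The basin of attraction

5: The wake

## 1. Statement of the problem

We study front solutions of
$$\partial_tu=Lu-u^3,\qquad L=\varepsilon^2-(1+\partial_x^2)^2,\tag{1.1}$$
on the real line, where $\varepsilon>0$ need not be small. For small $\varepsilon$, modulated fronts $F_c(x-ct,x)$, periodic in the second argument, were constructed in [CE86, EW91]. They describe the invasion of the unstable state $u=0$ by a stationary periodic pattern. Until Section 5 we use only their leading edge. By a *front of speed $c$ and decay rate $\lambda>0$* we mean any bounded solution $F$ of (1.1) with
$$|F(x,t)|\le Ce^{-\lambda(x-ct)},\qquad t\ge0 .$$

In the frame moving with speed $c$ and with the weight $e^{bx}$, the maximal linear growth rate is
$$g(b)=\varepsilon^2+4b^2+8b^4-cb .$$
We assume throughout that $c$ exceeds the linear spreading speed $c_*=\min_{b>0}(\varepsilon^2+4b^2+8b^4)/b$. Then the convex function $g$ has two zeros $0<\beta<\beta_+$.

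Eckmann and Schneider [ES00] asked for which $v$ the solution $u$ with initial datum $F(\cdot,0)+v$ converges to $F$, and they gave a sufficient condition. It requires $\varepsilon$ to be small, and $v$ and $e^{bx}v$ to be small in a weighted Sobolev space, with $b$ in the stable range $(\beta,\beta_+)$. Then $u-F$ decays exponentially in the weighted moving frame and diffusively in the wake. In the moving frame, the energy estimate of Collet and Eckmann [CE00] removes both smallness assumptions (see Lemma 2.2), but it does not remove the weight.

To our knowledge no better result is available for these fronts; see the survey [AHS25]. Later work on fast fronts, such as [Hi21], also relies on a stabilizing weight in the sense of [Sa77]. The recent results [AS22, ACRS23, ACR26] concern pulled and pushed fronts of other equations. For the KPP equation the dependence on the initial tail is classical [Ka76, Uc78], and Bramson [Br83] found a necessary and sufficient condition. That theory rests on positivity, which (1.1) lacks.

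Our main result, Theorem 4.1, is a necessary and sufficient condition for (1.1):

*Let $v$ be bounded, of any size, and $O(e^{-\alpha x})$ with $\alpha>\alpha_*=\max(\beta/3,\beta-2\lambda)$. Then $u-F\to0$ uniformly on $x\ge ct$ if and only if $e^{tL}v\to0$ uniformly on $ct\le x\le ct+1$.*

The fronts treated in [ES00] have $\lambda/\beta\to1$ as $\varepsilon\to0$, so for them $\alpha_*=\beta/3$. The other results complete this statement.

- The linear condition can be read off from $v$ (Theorem 3.1). Exponential convergence is equivalent to the analytic continuation of the Laplace transform of $v$ to an explicit set. For $v=O(e^{-\beta x})$, convergence is equivalent to the vanishing of averages over windows of length $\sqrt x$.
- The exponent $\beta/3$ cannot be lowered (Theorem 4.4).
- The diffusive asymptotics of [ES00] holds, in the supremum norm, for a much larger class of small perturbations (Theorem 5.1).

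In particular, the basin contains data which do not resemble the front at all near $x=+\infty$. If $\varepsilon\le1$ and $\beta/3<\alpha<\lambda$, one may add any multiple of $e^{-\alpha x}$ on $x>0$. This is exponentially larger than the tail of $F$, and yet $u$ converges to $F$ exponentially fast. In the KPP equation a positive perturbation of this kind would change the speed.

The main difficulty is necessity. We must show, without a maximum principle, that a solution which is merely small ahead of the front is exponentially small there. This is Proposition 4.2.

**Remark.** We do not treat the speed $c=c_*$, the endpoint $\alpha=\alpha_*$, or the behavior of large perturbations far behind the front.

**Notation.** The letter $C$ stands for constants which may change from line to line. All data are real.

# Part I. The linear problem

## 2. The dispersion relation

In the variable $\xi=x-ct$ the operator $L$ becomes $D(\partial_\xi)$, with $D(\nu)=\varepsilon^2-(1+\nu^2)^2+c\nu$. Expanding, one finds
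$$\operatorname{Re}D(-b+ik)=g(b)-(k^2-1-3b^2)^2 .\tag{2.1}$$
For fixed $b$ this is largest on the *ridges* $k=\pm(1+3b^2)^{1/2}$. We set $k_\beta=(1+3\beta^2)^{1/2}$, $\nu_\beta=-\beta+ik_\beta$, and
$$\Omega=\{\operatorname{Re}\nu>-\beta,\ \operatorname{Re}D(\nu)>0\},\qquad K=\{\operatorname{Re}\nu\ge-\beta,\ \operatorname{Re}D(\nu)\ge0\}.$$

**Lemma 2.1.** *Let $\alpha>0$. Every component of $\Omega\cap\{\operatorname{Re}\nu>-\alpha\}$ contains points where $\operatorname{Re}\nu$ and $\operatorname{Re}D$ are arbitrarily large. If $\alpha\le\beta_+$, this set equals $\{\operatorname{Re}\nu>-\alpha,\ \operatorname{Re}D>0\}$.*

**Proof.** Move $k$ to the nearer ridge, and then let $b$ decrease along it. By (2.1), $\operatorname{Re}D$ increases on this path and tends to infinity. The last claim holds because $g\le0$ on $[\beta,\beta_+]$. ∎

### 2.1. Function spaces and elementary bounds

We use a norm on the half-line and one on the whole line:
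$$\|y\|_a=\sup_{\xi\ge0}e^{a\xi}|y(\xi)|,\qquad |y|_b=\|e^{b\xi}y\|_{L^2}+\|e^{b\xi}y\|_{L^\infty}.$$
A shift of the Fourier contour shows that the kernel $G_t$ of $e^{tD(\partial)}$ obeys
$$\|e^{b|\xi|}\partial_\xi^jG_t\|_{L^p}\le Ct^{-(j+1-1/p)/4},\qquad 0<t\le1 .\tag{2.2}$$
Consequently, for bounded $q$, the equation
$$\partial_ty=D(\partial_\xi)y-qy+f\tag{2.3}$$
preserves exponential weights, with at most exponential growth in time. Bounded solutions of (1.1) have three derivatives bounded by $C(1+t^{-3/4})$, and all their derivatives are bounded for $t\ge1$.

It is well known that solutions of (1.1) with bounded data are global and bounded, with a bound depending only on the supremum of the datum. Indeed, with $\varrho=\operatorname{sech}(x-x_0)$,
$$\partial_t\int\varrho u^2\le C\int\varrho u^2-2\int\varrho u^4\le C-\int\varrho u^2 .$$
So $u$ is bounded in uniformly local $L^2$, and the uniformly local $L^1$ norm of $u^3$ is at most $C\|u\|_{L^\infty}$. Now (2.2) and the singular Gronwall inequality on unit time intervals bound $\|u\|_{L^\infty}$.

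The next estimate is essentially that of [CE00].

**Lemma 2.2.** *If $\beta<b<\beta_+$ and $q\ge0$ is bounded, then solutions of (2.3) satisfy*
$$|y(t)|_b\le Ce^{g(b)t}|y(0)|_b+C\int_0^te^{g(b)(t-s)}|f(s)|_b\,ds,\qquad g(b)<0 .$$

**Proof.** Let $f=0$ and $Y=e^{b\xi}y$. By Plancherel's identity and (2.1), $\frac12\partial_t\|Y\|_{L^2}^2\le g(b)\|Y\|_{L^2}^2$. The $L^\infty$ bound follows from (2.2) on the last unit of time. Duhamel's formula gives the general case. ∎

We fix a smooth cutoff $\chi$, equal to $0$ for $\xi\le1/3$ and to $1$ for $\xi\ge2/3$, and write $\mathcal Cy=\chi D(\partial)y-D(\partial)(\chi y)$. This involves only $y$ and three of its derivatives on $[1/3,2/3]$.

## 3. Decay along the path of the front

Let
$$v\in L^\infty(\mathbb R),\qquad|v(x)|\le Ce^{-\alpha x},\qquad0<\alpha<\beta .\tag{3.1}$$
Faster decay is included, by lowering $\alpha$. We set
$$z(\xi,t)=(e^{tL}v)(\xi+ct),\qquad V(\nu)=\int_0^\infty e^{-\nu x}v(x)\,dx\quad(\operatorname{Re}\nu>-\alpha).$$
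The condition of interest is
$$\lim_{t\to\infty}\ \sup_{0\le\xi\le1}|z(\xi,t)|=0 .\tag{L}$$
We say that (L) *holds exponentially* if the supremum is $O(e^{-\gamma t})$ for some $\gamma>0$.

**Theorem 3.1.** *Assume (3.1).*

*i) If (L) holds, then $\|\chi z(t)\|_a\to0$ for every $a\in(0,\alpha)$, and $V$ continues analytically to $\Omega$. If (L) holds exponentially, then $\|\chi z(t)\|_a$ decays exponentially.*

*ii) Condition (L) holds exponentially if and only if $V$ continues analytically to a neighborhood of $K$.*

*iii) If $v=O(e^{-\beta x})$, then (L) holds if and only if, for every $p>0$,*
$$\lim_{x\to\infty}\frac1{\sqrt x}\int_x^{x+p\sqrt x}e^{-\nu_\beta y}v(y)\,dy=0 .\tag{3.2}$$

**Remark.** By iii), every bounded $v=o(e^{-\beta x})$ satisfies (L), while no nonzero multiple of $e^{-\beta x}\cos k_\beta x$ on $x>0$ does. For $v=e^{-\alpha x}\cos kx$ on $x>0$, the poles of $V$ are $-\alpha\pm ik$. So (L) holds exponentially if $\operatorname{Re}D(-\alpha+ik)<0$, and it fails if $\operatorname{Re}D(-\alpha+ik)>0$. The first case occurs for $k=0$ and $\varepsilon\le1$, which is the example of Section 1.

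### 3.1. The problem on the half-line

The weight in the next lemma may be unstable. The lemma says that a solution supported in a half-line nevertheless cannot grow. We write $\hat y(\nu)=\int_0^\infty e^{-\nu\xi}y(\xi)\,d\xi$.

**Lemma 3.2.** *Let $0<a<\alpha\le\beta_+$. Suppose that $\partial_ty=D(\partial)y+f$, that $y$ and $f$ vanish for $\xi\le0$, and that $y$ is bounded on finite time intervals. If $\|y(0)\|_\alpha\le\delta$ and $\|f(t)\|_\alpha\le\delta(1+t^{-3/4})$, then $\|y(t)\|_a\le C\delta$ for all $t$, and*
$$\hat y(\nu,t)=-\int_t^\infty e^{D(\nu)(t-s)}\hat f(\nu,s)\,ds\qquad\text{for }\nu\in\Omega,\ \operatorname{Re}\nu>-\alpha .\tag{3.3}$$
*If moreover $\|f(t)\|_\alpha\to0$, then $\|y(t)\|_a\to0$.*

**Proof.** By (2.2), $\|y(t)\|_\alpha\le C\delta e^{\kappa t}$ for some $\kappa$. Hence $\hat y$ is analytic for $\operatorname{Re}\nu>-\alpha$, where it solves $\partial_t\hat y=D\hat y+\hat f$. At points with $\operatorname{Re}D>\kappa$ we may integrate this equation from $t=\infty$, which gives (3.3). Both sides of (3.3) are analytic, so Lemma 2.1 extends the identity to all $\nu$ with $\operatorname{Re}\nu>-\alpha$ and $\operatorname{Re}D>0$.

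Where $\operatorname{Re}D<0$ we integrate from $t=0$ instead. With $r=(\alpha-a)/2$, the two formulas give
$$|\hat y(\nu,t)|\le\frac{C\delta}{|\operatorname{Re}D(\nu)|}\qquad\text{for }t\ge1,\ |\operatorname{Re}\nu+a|\le r .$$
The singularity of this bound is removed as in Levinson's log-log theorem [Ko88]. The function $\log|\hat y(\cdot,t)|$ is subharmonic, and $\log|\operatorname{Re}D|$ is locally integrable in the plane because $\operatorname{Re}D$ is a nonzero polynomial. Averaging over discs of radius $r$ bounds $\hat y(-a+ik,t)$ for bounded $k$. Together with (2.1) this yields
$$|\hat y(-a+ik,t)|\le C\delta(1+k^4)^{-1},\qquad t\ge1 .$$
Fourier inversion gives $\|y(t)\|_a\le C\delta$. If $\|f(t)\|_\alpha\to0$, the two formulas show that $\hat y(\nu,t)\to0$ wherever $\operatorname{Re}D\ne0$, and dominated convergence applies. ∎

### 3.2. Proof of Theorem 3.1

i) The function $y=\chi z$ solves $\partial_ty=D(\partial)y+\mathcal Cz$. By interior parabolic regularity, $\mathcal Cz(t)$ is bounded by $C\sup|z|$ over $[0,1]\times[t-1,t]$. So Lemma 3.2 applies. Since $\widehat{\mathcal Cz}$ and $V-\hat y(\cdot,0)$ are entire, (3.3) at $t=0$ continues $V$ to $\Omega$.

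If (L) holds exponentially, we apply this argument to $e^{\gamma t}z$ with $\gamma$ small. This amounts to replacing $\varepsilon^2$ by $\varepsilon^2+\gamma$. The corresponding set $\Omega_\gamma$ is a neighborhood of $K$, so we have also proved one half of ii).

ii) For the converse, Lemma 2.2 disposes of the part of $v$ on $x<0$. For the other part,
$$z(\xi,t)=\frac1{2\pi i}\int_{\operatorname{Re}\nu=-a}e^{\nu\xi+tD(\nu)}V(\nu)\,d\nu .$$
As $\gamma\downarrow0$, the compact sets $\overline{\Omega_\gamma}\cap\{\operatorname{Re}\nu\le-a\}$ shrink to $K\cap\{\operatorname{Re}\nu\le-a\}$. For small $\gamma$ we can therefore replace the portions of the contour inside $\Omega_\gamma$ by the part of $\partial\Omega_\gamma$ to their left. On the new contour $\operatorname{Re}D\le-\gamma$, which gives the decay.

iii) By (2.1), $\operatorname{Re}D(-\beta+ik)$ is negative except at $k=\pm k_\beta$, and
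$$D(\nu_\beta+i\eta)=i\omega+i\sigma\eta-d_1\eta^2+O(\eta^3),$$
with $\omega$ real, $\sigma=-g'(\beta)>0$ and $\operatorname{Re}d_1=4k_\beta^2$. Let $\Phi(\eta)=(4\pi d_1)^{-1/2}e^{-\eta^2/4d_1}$.

We localize the symbol $e^{tD(-\beta+ik)}$ near $k_\beta$, remove the factor $e^{i(\omega+\sigma\eta)t}$, and rescale $\eta$ by $\sqrt t$. The result converges in $H^1$ to $e^{-d_1\eta^2}$. Away from $\pm k_\beta$ the symbol is exponentially small in $H^1$. Since the $H^1$ norm of a symbol controls the $L^1$ norm of its kernel,
$$e^{\beta\xi}G_t(\xi)=2\operatorname{Re}\Big[e^{i\omega t+ik_\beta\xi}\,t^{-1/2}\Phi\big((\xi+\sigma t)/\sqrt t\big)\Big]+o(1)\quad\text{in }L^1 .$$
Let $h_t(\eta)$ be the value of the bounded function $e^{-\nu_\beta y}v(y)$ at $y=\sigma t+\eta\sqrt t$. Uniformly for $0\le\xi\le1$ we obtain
$$e^{\beta\xi}z(\xi,t)=2\operatorname{Re}\big[e^{i\omega t+ik_\beta\xi}I(t)\big]+o(1),\qquad I(t)=\int\Phi h_t .$$
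Thus (L) means that $I(t)\to0$. Condition (3.2) means that $h_t\to0$ weak-$*$ in $L^\infty$, and this implies $I\to0$.

Conversely, suppose $I\to0$ and let $H$ be a weak-$*$ limit of $h_{t_n}$, with $t_n\to\infty$. Then $I(t_n+\tau\sqrt{t_n})\to(\Phi*H)(\sigma\tau)$ for every $\tau$, so $\Phi*H=0$. The Fourier transform of $\Phi$ has no zeros, and Wiener's Tauberian theorem gives $H=0$. ∎

# Part II. The Swift-Hohenberg equation

## 4. The basin of attraction

**Theorem 4.1.** *Let $\varepsilon>0$, and let $F$ be a front of speed $c>c_*$ and decay rate $\lambda$. Let $v$ be bounded and $O(e^{-\alpha x})$, where $\alpha>\alpha_*=\max(\beta/3,\beta-2\lambda)$. Let $u$ solve (1.1) with initial datum $F(\cdot,0)+v$. Then*
$$\lim_{t\to\infty}\ \sup_{x\ge ct}|u(x,t)-F(x,t)|=0\tag{4.1}$$
*if and only if (L) holds. In that case $e^{a(x-ct)}(u-F)\to0$ uniformly on $\mathbb R$ whenever $0<a<\min(\alpha,\beta)$. The convergence in (4.1) is exponential if and only if (L) holds exponentially.*

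In this section all functions are written in the moving frame. The difference $w=u-F$ solves
$$\partial_tw=D(\partial)w-qw,\qquad0\le q=u^2+uF+F^2\le C(w^2+F^2).$$
Under (3.1), there is therefore a $\kappa_*>0$ with
$$|w(\xi,t)|\le Ce^{\kappa_*t-\alpha\xi}.\tag{4.2}$$

### 4.1. An a priori bound ahead of the front

**Proposition 4.2.** *Assume (3.1) and (4.1). Then $\sup_t\|w(t)\|_a<\infty$ for every $a\in(0,\alpha)$.*

Lemma 3.2 loses some decay, so we cannot simply treat $qw$ as a small perturbation. We use a barrier with a convex exponent, in the spirit of Carleman and of Phragmén and Lindelöf. The next lemma replaces the maximum principle at the point of contact.

**Lemma 4.3.** *Let $A$ be a polynomial such that $R(k)=\operatorname{Re}A(ik)$ has degree four and only simple real zeros. If $\partial_tY=A(\partial)Y+f$ for $|t|\le\tau$, where $\tau\ge1$, then*
$$|Y(0,0)|\le C_0\Big(\tau^{-1}\sup_t\|Y(t)\|_{L^1}+\tau\sup_t\|f(t)\|_{L^1}\Big).$$
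*The constant is uniform over compact families of such $A$.*

**Proof.** We integrate the Fourier transformed equation from $-\tau$ where $R<0$, and from $\tau$ where $R>0$. This bounds the transform of $Y(\cdot,0)$ by
$$e^{-\tau|R|}\sup\|Y\|_{L^1}+\min(\tau,|R|^{-1})\sup\|f\|_{L^1}.$$
Now integrate over $k$. Since the zeros are simple, $\int e^{-\tau|R|}dk\le C/\tau$. ∎

**Proof of Proposition 4.2.** We may assume $B=\sup|w|>0$. Call $\kappa\ge0$ *admissible* if, for some $a>0$,
$$|w(\xi,t)|\le Ce^{-a(\xi-\kappa t)}\qquad\text{for all }\xi\in\mathbb R,\ t\ge0 .\tag{4.3}$$
By (4.2) admissible values exist. Let $\kappa_0$ be their infimum. Every $\kappa>\kappa_0$ is admissible.

*i) If $\kappa$ is admissible, then (4.3) holds for every $a<\alpha$.* We pass to the frame of speed $c+\kappa$, where $\beta_+$ is at least as large as before. There $\chi w$ solves the equation of Lemma 3.2 with $f=\mathcal Cw-\chi qw$. If (4.3) holds with exponent $a$, then $f$ and $\chi v$ decay with exponent $a'=\min(3a,a+2\lambda,\alpha)$. The lemma gives (4.3) for every exponent below $a'$. Finitely many repetitions prove the claim. It remains to show that $0$ is admissible.

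*ii) The barrier.* Fix $a\in(0,\alpha/4)$ so small that
$$R(k)=\operatorname{Re}D(-b+ik)-\kappa b$$
has only simple real zeros for all $b\in[a,3a]$ and $\kappa\in[0,\kappa_0+1]$. This is possible. By (2.1), a multiple zero requires either $g(b)-\kappa b=0$ or $\varepsilon^2-1=(c+\kappa)b+2b^2+b^4$, and both fail for small $b>0$.

Let $\Lambda\ge1$ be a constant to be fixed in iv), and put
$$\eta=\min(1/20,\,a/\Lambda^2),\qquad\kappa_1=\max(0,\kappa_0-\eta),\qquad\kappa_2=\kappa_1+2\eta>\kappa_0 .$$
For large $T$ define two convex $C^1$ functions $X$ and $\phi$. We take $X(t)=\kappa_1t$ for $t\le T$, with $X''=2\eta/T$ on $[T,2T]$ and $X''=0$ afterwards. We take $\phi(s)=as$ for $s\le0$, and
$$\phi''(s)=\tfrac a2(1+s)^{-3/2}+\tfrac aT\mathbf 1_{s\le T}\qquad\text{for }s>0 .$$
Then $a\le\phi'\le3a$ and $X(t)\ge\kappa_2t-3\eta T$. By i), with a constant independent of $T$,
$$|w(\xi,t)|\le Ce^{-4a(\xi-X(t)-3\eta T)}.\tag{4.4}$$
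Hence there is a least $m=m_T\ge0$ such that, everywhere,
$$|w(\xi,t)|\le Be^{-\phi(\xi-X(t)-m)}.\tag{4.5}$$
We claim that $m_T$ stays bounded as $T\to\infty$. Granting this, (4.5) for $t\le T$ shows in the limit that $\kappa_1$ is admissible. This forces $\kappa_1=\kappa_0=0$ and proves the proposition.

*iii) The point of contact.* Suppose that $m\to\infty$ along a sequence $T\to\infty$. Since (4.5) fails for $m-1$, there is a point $(\xi_0,t_0)$ such that, with $s_0=\xi_0-X(t_0)-m$,
$$|w(\xi_0,t_0)|>Be^{-\phi(s_0+1)}\ge Be^{-3a}e^{-\phi(s_0)}.\tag{4.6}$$
As $|w|\le B$, we have $s_0>-1$, and so $\xi_0\to\infty$. By (4.1) and (4.2), $w(\xi,t)\to0$ as $\xi\to\infty$, uniformly in $t$. Therefore $s_0\to\infty$. Comparing (4.6) with (4.4) and with (4.2), we find for large $m$ that
$$s_0\le12\eta T,\qquad\kappa_*t_0\ge as_0 .$$

Put $b=\phi'(s_0)$, $\kappa=X'(t_0)$, $\ell=\phi''(s_0)^{-1/2}$ and $\tau=\Lambda\ell$. Then $\ell\to\infty$, $\ell^2\le T/a$ and $\ell\le Cs_0^{3/4}$. In particular $1\le\tau\le t_0$ eventually. For $|t|\le\tau$,
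$$0\le X(t_0+t)-X(t_0)-\kappa t\le\eta\tau^2/T\le1 .$$
Since $3s_0/2\le T$, we have $\phi''\ge\ell^{-2}/2$ on $[s_0/2,3s_0/2]$. By convexity,
$$\phi(s_0+\zeta)-\phi(s_0)-b\zeta\ge\psi(\zeta):=\frac{\min(\zeta^2,|\zeta|s_0/2)}{4\ell^2}\qquad\text{for all }\zeta\in\mathbb R .$$

*iv) The contradiction.* For $|t|\le\tau$ define
$$Y(\zeta,t)=B^{-1}e^{\phi(s_0)+b\zeta}\,w(\xi_0+\kappa t+\zeta,\ t_0+t).$$
By (4.5), (4.6) and the last two inequalities,
$$|Y(0,0)|\ge e^{-3a},\qquad|Y(\zeta,t)|\le e^{3a}e^{-\psi(\zeta)},\qquad\|Y(t)\|_{L^1}\le C\ell .$$
The function $Y$ solves $\partial_tY=A(\partial)Y-qY$ with $A(\nu)=D(\nu-b)+\kappa(\nu-b)$, and $\operatorname{Re}A(ik)$ is the polynomial $R$ of ii).

For $|\zeta|\le s_0/2$, (4.5) and the decay of $F$ give $q\le C(e^{-as_0}+e^{-\lambda s_0})$. The integral of $e^{-\psi}$ over $|\zeta|\ge s_0/2$ is at most $C\ell e^{-\sqrt{s_0}/C}$. Hence $\tau\sup_t\|qY\|_{L^1}\to0$, and Lemma 4.3 yields
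$$e^{-3a}\le C/\Lambda+o(1),$$
with $C$ independent of $\Lambda$. Choosing $\Lambda>Ce^{3a}$ at the outset, we reach a contradiction. ∎

### 4.2. Proof of Theorem 4.1

We may assume $\alpha_*<\alpha<\beta$. Take $a\in(\alpha_*,\alpha)$, and then $b$ with
$$\beta<b<\min(\beta_+,\,3a,\,a+2\lambda).$$
This is the only place where $\alpha_*$ enters. For every $y$ vanishing on $\xi\le0$ we have
$$|F^2y|_b+|Fy^2|_b+|y^3|_b\le C(\|y\|_a+\|y\|_a^3).\tag{4.7}$$

Assume (L). Put $y=\chi z$ and $r=w-y$. Then $r(0)=(1-\chi)v$, and
$$\partial_tr=D(\partial)r-\tilde qr-\mathcal Cz-\big((F+y)^3-F^3\big),$$
where $\tilde q=u^2+u(F+y)+(F+y)^2$ is bounded and non-negative. By Theorem 3.1 i) and (4.7), the last two terms tend to zero in $|\cdot|_b$. Lemma 2.2 gives $|r(t)|_b\to0$.

Thus $\|w(t)\|_a\to0$, which implies (4.1). On $\xi\le0$ we have $w=r$, and for any $0<a'<b$,
$$e^{a'\xi}|w|\le|r|_b^{a'/b}(\sup|w|)^{1-a'/b}\to0 .$$
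This proves the weighted convergence on $\mathbb R$.

Assume now (4.1). Interpolation with Proposition 4.2 gives $\|w(t)\|_a\to0$. Interpolation with the bounded higher derivatives gives $\mathcal Cw(t)\to0$. The function $r=z-\chi w$ solves
$$\partial_tr=D(\partial)r-\mathcal Cw+\chi qw,\qquad r(0)=(1-\chi)v .$$
By (4.7) and Lemma 2.2, $|r(t)|_b\to0$, and (L) follows.

In both directions each step preserves exponential decay, possibly with a smaller rate. ∎

**Remark.** The first half of the proof is quantitative. Suppose that $|v|\le\delta\min(1,e^{-\alpha x})$ and that $|z|\le\delta e^{-\gamma t}$ on $[0,1]$, with $\delta\le1$. Then, for some $\gamma'>0$,
$$\|\chi z(t)\|_a+|w(t)-\chi z(t)|_b\le C\delta e^{-\gamma't}.\tag{4.8}$$

### 4.3. Optimality of the exponent

Below $\beta/3$, three harmless modes can generate an unstable one. A related resonance mechanism for spreading speeds was identified in [FHS17].

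**Theorem 4.4.** *Let $\lambda\ge\beta/3$ and $0<\alpha<\beta/3$. There is a $v$ satisfying (3.1) for which (L) holds exponentially, but such that (4.1) fails for the perturbation $\delta v$, for every $\delta\ne0$.*

**Proof.** The point $\nu_*=-3\alpha+ik_*$, with $k_*=(1+27\alpha^2)^{1/2}$, lies on a ridge and hence in $\Omega$. Put
$$\nu_1=-\alpha+ik,\qquad\nu_2=-\alpha+i(k_*-2k),\qquad\nu_3=\bar\nu_1,\qquad\nu_4=\bar\nu_2 .$$
For large $k$, all $\operatorname{Re}D(\nu_j)$ are negative, and $\nu_1+\nu_1+\nu_2$ is the only sum of three $\nu_j$ which equals $\nu_*$. Let $v=\sum_je^{\nu_jx}$ for $x>0$, and $v=0$ otherwise. Then $V$ is rational with no pole in $K$, so (L) holds exponentially.

Suppose that (4.1) holds for $\delta v$, and let $Z=\delta\sum_je^{\nu_j\xi+D(\nu_j)t}$. By Proposition 4.2, $\|qw\|_{2\alpha}$ is bounded. Lemma 3.2, applied to $\chi(w-Z)$, then shows that $\|w-Z\|_{3\alpha/2}$ is bounded. With $\eta=\min(\alpha/2,\lambda-\alpha)>0$ we get, uniformly in $t$,
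$$\chi qw=\chi(w^3+3Fw^2+3F^2w)=Z^3+O(e^{-(3\alpha+\eta)\xi}),\qquad\xi\ge0 .$$
We insert this in (3.3) for $y=\chi w$ at $t=0$. For $\nu\in\Omega$ with $\operatorname{Re}\nu>-\alpha$ this gives
$$\delta V(\nu)=\sum_{i,j,l}\frac{\delta^3}{(\nu-\nu_i-\nu_j-\nu_l)\big(D(\nu)-D(\nu_i)-D(\nu_j)-D(\nu_l)\big)}+W(\nu),$$
where $W$ is analytic in $\Omega\cap\{\operatorname{Re}\nu>-3\alpha-\eta\}$. By Lemma 2.1 the identity extends to that set. The second factor in each denominator has positive real part in $\Omega$. So the right side has a pole at $\nu_*$, while the left side does not. ∎

### 4.4. Fronts far from onset

The following consequence of Lemma 2.2 shows that Theorem 4.1 has content for every $\varepsilon$.

**Proposition 4.5.** *Let $\nu_0=-\lambda+ik$ satisfy $\operatorname{Re}D(\nu_0)=0$ and $\beta/3<\lambda\le\beta$. There is a front $F$ of speed $c$, time-periodic in the moving frame, with $F=\operatorname{Re}e^{\nu_0\xi+D(\nu_0)t}+O(e^{-b\xi})$ for some $b>\beta$.*

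**Proof.** Let $Z=\operatorname{Re}e^{\nu_0\xi+D(\nu_0)t}$, and let $T$ be a period of $Z$ in time. Take $\beta<b<\min(3\lambda,\beta_+)$, and let $u$ be the solution with datum $\chi Z(0)$. Then $u-\chi Z$ solves (2.3) with $q\ge0$ and $f=-\mathcal CZ-(\chi Z)^3$, so $|u-\chi Z|_b$ is bounded.

Lemma 2.2, applied to $u(t+T)-u(t)$, shows that this difference decays exponentially in $|\cdot|_b$. The bounded solutions $u(t+nT)$ therefore converge, and the limit is $F$. ∎

For large $\varepsilon$ we make no claim about the wake of these fronts.

## 5. The wake

We return to the laboratory frame. We now assume that
$$|F(x,t)-U(x)|\le Ce^{\theta(x-ct)},\qquad\theta>0,\tag{5.1}$$
where $U$ is a non-constant, stationary, periodic solution which is *diffusively stable*. This means the following for the self-adjoint operator $M=L-3U^2$. Its top Bloch eigenvalue satisfies $\mu(\ell)\le-\ell^2/C$ on the Brillouin zone, and $\mu(0)=0$ is simple, with eigenfunction $U'$. Since $\mu$ is even, $\mu(\ell)=-d\ell^2+O(\ell^4)$ with $d>0$. We put $\Gamma_t(x)=(4\pi dt)^{-1/2}e^{-x^2/4dt}$.

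The fronts considered in [ES00] satisfy these assumptions. They lie on the unstable manifold of $U$ in the spatial dynamics [EW91], and $U$ is diffusively stable in the interior of the Eckhaus band [CE90, Schn96].

**Theorem 5.1.** *In the setting of Theorem 4.1, assume (5.1) with $U$ diffusively stable, and let $\gamma>0$. There are $\delta_0,C>0$ with the following property. If*
$$\delta:=\|(1+|x|)v\|_{L^1\cap L^\infty}+\sup_xe^{\alpha x}|v(x)|+\sup_{t\ge0,\ 0\le\xi\le1}e^{\gamma t}|z(\xi,t)|\le\delta_0,$$
*then there is an $A\in\mathbb R$ such that, for $t\ge2$,*
$$\sup_x|u(x,t)-F(x,t)-A\,\Gamma_t(x)U'(x)|\le C\delta t^{-3/4}.$$

**Remark.** By Lemma 2.2, the perturbations allowed in [ES00] satisfy the hypothesis. The conclusion is the supremum norm form of their asymptotics, with the same relative error $t^{-1/4}$. By Theorem 3.1 ii), small multiples of the example of Section 1 are now allowed as well.

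### 5.1. Bloch waves

Write $\langle\cdot\rangle$ for the mean over a period, and let $n=\langle U'^2\rangle$. Let $U_1$ be the periodic solution of
$$MU_1=4(U''+U''''),\qquad\langle U_1U'\rangle=0 .$$
First order perturbation theory shows that the top Bloch eigenfunction, normalized in mean square, is $n^{-1/2}(U'+i\ell U_1)+O(\ell^2)$. We therefore decompose
$$e^{tM}=(U'+U_1\partial_x)S_t\Pi+R_t,\qquad S_th=n^{-1}\Gamma_{1+t}*h,\qquad\Pi h=U'h-(U_1h)_x .$$

For $t\ge1$, the kernel of $R_t$ is an integral of $e^{i\ell(x-y)}$ against a smooth amplitude. By the expansions of $\mu$ and of the eigenfunction, the $j$-th $\ell$-derivative of the amplitude is $O(t^{-1+j/2}e^{-\ell^2t/C})$. The rest of the spectrum contributes exponentially small terms. Three integrations by parts bound the kernel and its $x$-derivatives by $Ct^{-3/2}(1+|x-y|/\sqrt t)^{-3}$.

Let $\rho_t(x)=1+|x|/\sqrt{1+t}$, and set
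$$\|h\|_{p,t}=\|\rho_th\|_{L^p},\qquad\|h\|^*_{p,t}=\sum_{j\le3}\|\partial_x^jh\|_{p,t}.$$
Since $\rho_t(x)\le\rho_s(y)\rho_{t-s}(x-y)$, Young's inequality gives, for $p\le p'$ and $\varkappa=(1/p-1/p')/2$,
$$\begin{aligned}\|\partial_x^jS_{t-s}h\|_{p',t}&\le C(1+t-s)^{-j/2-\varkappa}\|h\|_{p,s},\\ \|R_{t-s}h\|^*_{p',t}&\le C(t-s)^{-1-\varkappa}\|h\|_{p,s}\qquad(t-s\ge1).\end{aligned}\tag{5.2}$$
For $t-s\le1$ and $p=p'$, the second bound holds with the factor $C(t-s)^{-3/4}$.

### 5.2. The forced problem

The next proposition is a forced version of Schneider's theorem [Schn96]. We obtain the cancellations found there from the gradient structure and from translation invariance.

**Proposition 5.2.** *Let $w$ solve*
$$\partial_tw=Mw+N(w)+f,\qquad N(w)=-3Uw^2-w^3,$$
*on $[0,T)$, with $\|w(0)\|_{p,0}\le\delta$ and $\|f(t)\|_{p,0}\le\delta e^{-\gamma t}$ for $p=1,\infty$. If $\delta$ is small enough, independently of $T$, then $\|w(t)\|_{L^\infty}\le C\delta(1+t)^{-1/2}$. If $T=\infty$, then $\|w(t)-A\Gamma_tU'\|_{L^\infty}\le C\delta t^{-3/4}$ for some $A$ and all $t\ge2$.*

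**Proof.** *i) An identity.* Let
$$H=\tfrac12(\varepsilon^2-1)w^2-w_x^2-w_xw_{xxx}+\tfrac12w_{xx}^2-\tfrac32U^2w^2-Uw^3-\tfrac14w^4 .$$
Differentiation gives $\partial_xH=U'N+w_x(Mw+N)$. Hence
$$\Pi N=\partial_xJ+h,\qquad J=H-U_1N,\qquad h=w_x(f-w_t).$$
Duhamel's formula, started at time $1$, now reads $w=(U'+U_1\partial_x)\varphi+\psi$, with
$$\begin{aligned}\varphi(t)&=S_{t-1}\Pi w(1)+\int_1^tS_{t-s}(\partial_xJ+h+\Pi f)\,ds,\\ \psi(t)&=R_{t-1}w(1)+\int_1^tR_{t-s}(N+f)\,ds .\end{aligned}$$

*ii) Bounds on the non-linear terms.* Define
$$m=m(t)=\delta+\sup_{s\le t}\big(\|w(s)\|_{1,s}+(1+s)^{1/2}\|w(s)\|_{\infty,s}\big).$$
Short-time theory gives $m\le C\delta$ for $t\le2$. Suppose $m\le1$. Parabolic smoothing on unit intervals gives, for $1\le s\le t$,
$$\|w(s)\|^*_{p,s}\le Cms^{-1/2+1/(2p)},\qquad\|N\|_{p,s}+\|J\|_{p,s}\le Cm^2s^{-1+1/(2p)}.$$

To bound $h$ we use the energy $E=\int(-\frac12wMw+Uw^3+\frac14w^4)$. Since $M\le0$, we have $E(s)\ge-Cm^3/s$. Moreover,
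$$E'\le-\tfrac12\|w_t\|_{L^2}^2+\tfrac12\|f\|_{L^2}^2,\qquad\tfrac12\big(\|w\|_{L^2}^2\big)'=-2E+O(m^2/s).$$
For $s\ge2$, integrating the second relation over $[s/2,s]$ produces a time in this interval at which $E\le Cm^2/s$. Also $E(1)\le Cm^2$. The first relation then gives $\int_s^t\|w_t\|^2_{L^2}\le Cm^2/s$ for $s\ge1$. On each interval $I=[s,2s]\cap[1,t]$, the Cauchy-Schwarz inequality yields
$$\int_I\|h\|_{1,s'}\,ds'\le Cm^2s^{-1/4},\qquad\Big(\int_I\|h\|^2_{2,s'}\,ds'\Big)^{1/2}\le Cm^2s^{-1}.\tag{5.3}$$

*iii) Decay.* We apply (5.2) to the formulas of i). For the $L^1$ bounds we use the $L^1$ norms of the sources. For the $L^\infty$ bounds we use their $L^1$ norms when $s\le t/2$. When $s\ge t/2$ we use the $L^\infty$ norms of $J$, $N$, $f$, and the $L^2$ norm of $h$.

For example, $J$ contributes to $\|\varphi\|_{\infty,t}$ at most
$$Cm^2t^{-1}\Big(\int_1^{t/2}s^{-1/2}ds+\int_{t/2}^t(1+t-s)^{-1/2}ds\Big)\le Cm^2t^{-1/2}.$$
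The first bound in (5.3) is summable over dyadic intervals. By the second, the times $s\ge t/2$ in the integral of $h$ contribute $O(m^2t^{-3/4})$ to $\varphi$, and $O(m^2t^{-1})$ to its derivatives.

Altogether, with $m_1=\delta+m^2$, we obtain for $t\ge2$ and $p=1,\infty$:
$$\begin{aligned}\|\partial_x^j\varphi\|_{p,t}&\le Cm_1t^{-1/2+1/(2p)}&&(0\le j\le4),\\ \|\partial_x^j\varphi\|_{\infty,t}&\le Cm_1t^{-1}\log t&&(1\le j\le4),\\ \|\psi\|^*_{p,t}&\le Cm_1t^{-1+1/(2p)}\log t .\end{aligned}$$
Thus $m\le C(\delta+m^2)$, and by continuity $m\le C\delta$ for all $t<T$.

*iv) The flux $J$ is irrelevant.* By iii), $w-\varphi U'$ and three of its derivatives are $O(\delta t^{-1}\log t)$, uniformly in $x$. If we replace $w$ by $\varphi U'$ in the quadratic part of $J$ and drop the derivatives of $\varphi$, we obtain $\varphi^2J_0$, with
$$J_0=\tfrac12(\varepsilon^2-1)U'^2-U''^2-U''U''''+\tfrac12U'''^2-\tfrac32U^2U'^2+3U_1UU'^2 .$$
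This periodic function has mean zero. Indeed, since $\langle U'MU'\rangle=0$, the first five terms have mean $2\langle U'''^2\rangle-2\langle U''^2\rangle$. Since $MU''=6UU'^2$, the last term has mean
$$\tfrac12\langle U''MU_1\rangle=2\langle U''^2\rangle-2\langle U'''^2\rangle .$$
Let $J_1$ be a periodic primitive of $J_0$. For $s\ge2$ we then have
$$J=\partial_x(\varphi^2J_1)+\tilde J,\qquad\|\tilde J(s)\|_{L^p}\le C\delta^2s^{-3/2+1/(2p)}\log s .$$
By (5.2), split at $t/2$ as before, the total contribution of $J$ to $\varphi$ is $O(\delta^2t^{-1}(\log t)^2)$ in $L^\infty$.

*v) The Gaussian.* The derivative term in $\Pi$ contributes $O(\delta/t)$ to $\varphi$. For $1\le s\le t/2$ and any function $k$, the mean value theorem gives
$$\Big\|\Gamma_{1+t-s}*k-\Gamma_t\int k\Big\|_{L^\infty}\le Ct^{-1}\sqrt s\,\|k\|_{1,s}.$$
We apply this to $U'w(1)$ and to $h+U'f$, and sum with (5.3). The resulting error is $O(\delta t^{-3/4})$. The times $s\ge t/2$ contribute the same amount, both to $\varphi$ and to $\Gamma_t\iint(h+U'f)$. Hence $\varphi=A\Gamma_t+O(\delta t^{-3/4})$, with
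$$nA=\int U'w(1)\,dx+\int_1^\infty\!\!\int(h+U'f)\,dx\,ds .$$
Together with the bound on $w-\varphi U'$, this proves the proposition. ∎

### 5.3. Proof of Theorem 5.1

The difference $w=u-F$ solves the equation of Proposition 5.2 with
$$f=-3(F^2-U^2)w-3(F-U)w^2,\qquad|f|\le C\min(1,e^{\theta\xi})|w|,\qquad\xi=x-ct .$$
Let $\Lambda$ be large, and let $[0,T)$ be the maximal interval on which $\|w\|_{L^\infty}\le\Lambda\delta$. For $\xi\ge0$, (4.8) gives $|f|\le C\delta e^{-\gamma't-a\xi}$. For $\xi\le0$ we interpolate with $p=\min(1/2,\theta/(2b))$:
$$|f|\le Ce^{\theta\xi}\big(\delta e^{-\gamma't-b\xi}\big)^p(\Lambda\delta)^{1-p}\le C\Lambda^{1-p}\delta\,e^{-p\gamma't}e^{\theta\xi/2}.$$
Since $|x|\le|\xi|+ct$, Proposition 5.2 applies with $C\Lambda^{1-p}\delta$ in place of $\delta$ and with the rate $p\gamma'/2$. It gives $\|w\|_{L^\infty}\le C\Lambda^{1-p}\delta$, with $C$ independent of $\Lambda$.

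We fix $\Lambda$ so large that this is at most $\Lambda\delta/2$, and then take $\delta_0$ small. It follows that $T=\infty$, and the second assertion of Proposition 5.2 is the theorem. ∎
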